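\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
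\newtheorem{example}[theorem]{Example}

\title[Calabi-Yau Models for Mirror Families]{Calabi-Yau Orbifold and Manifold Models for Mirror Families of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The conjectural mirrors of anti-canonical hypersurfaces in a flag variety $G/P$ are given as affine varieties. They come from toric degenerations in type $A$ and from a construction of Rietsch in general. For every $G$ and $P$, we prove that each smooth member of Rietsch's family is a dense open subset of a projective Calabi-Yau orbifold. We also construct a log Calabi-Yau orbifold compactification of the Landau-Ginzburg model. For $SL_{n+1}/B$ we obtain manifolds, both for hypersurfaces and for complete intersections. In particular, the mirror families attached to string degenerations have smooth projective Calabi-Yau models for all $n$. The compactifications are torus quotients of spaces of broken orbits in the Langlands dual flag variety.
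\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex group and $P$ a proper parabolic subgroup. A smooth anti-canonical divisor of $G/P$ is a Calabi-Yau manifold, and one would like to find its mirror. For $G=SL_{n+1}$, Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS} extended work of Givental \cite{Gi} by writing down a family of hypersurfaces in a torus, and conjectured that minimal desingularizations of their compactifications are the mirrors. Rusinko \cite{Ru} attached such a family to each string degeneration \cite{AB} of $SL_{n+1}/B$ and showed that all of them are birational. Hence their smooth Calabi-Yau models, if there are any, have equal Hodge numbers. For arbitrary $G/P$ the candidate mirrors are the fibers of Rietsch's superpotential $W_q:X\to\bA^1$ \cite{Ri}. Chow \cite{Ch1} has proved that $W_q$ computes the quantum $D$-module of $G/P$.

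All of these candidates are affine. In the toric case, Batyrev \cite{Ba} compactifies the mirrors to Calabi-Yau orbifolds, and it is these that carry the Hodge structures, Gromov-Witten invariants and derived categories appearing in mirror symmetry. His argument needs generic coefficients. For flag varieties the coefficients satisfy box equations, which force the hypersurfaces to meet the toric boundary non-transversally. Przyjalkowski has found smooth compactifications for mirrors of Fano threefolds and of complete intersections in projective space \cite{Pr1,Pr2}. The corresponding question for Grassmannians and partial flag varieties is posed in \cite[Problem 13.3]{PS}. For Grassmannians, Coates, Doran and Kalashnikov \cite{CDK} give a possibly singular compactification with trivial canonical class.

We prove the analogue of Batyrev's result for all flag varieties of all Lie types. We embed $X$ in a projective orbifold whose boundary is an anti-canonical divisor with simple normal crossings, in such a way that no $W_q$ has a critical point at infinity (Theorem \ref{thm:main}). As a result, \emph{every smooth fiber of $W_q$ compactifies to a projective Calabi-Yau orbifold} (Corollary \ref{cor:CY}). No genericity assumption is made on $q$. The superpotential itself extends to a morphism to $\bP^1$ whose fiber at infinity is reduced, anti-canonical and has simple normal crossings (Corollary \ref{cor:LG}). This is the orbifold form of the compactification assumed by Katzarkov, Kontsevich and Pantev \cite{KKP}.

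For $G/B$ we give a second compactification, which treats the summands of $W_q$ separately and so applies to complete intersections (Theorem \ref{thm:full}). In type $A$ it has no orbifold points. Thus \emph{the families of \cite{BCKS} and \cite{Ru} for $SL_{n+1}/B$ have smooth projective Calabi-Yau models} (Theorem \ref{thm:string}).

The construction is built from Drinfeld's interpolation \cite{Dr} for a $\bG_m$-action, which in our setting is an open part of a degeneration of the diagonal of the kind used by Brion \cite{Br}. The idea that broken orbits in a flag variety form an orbifold with normal crossing boundary is due to Knutson \cite{Kn}, who uses stable maps to resolve Richardson varieties. We use invariant theory instead. The main new point concerns the superpotential. On the space of broken orbits, its critical points at infinity all lie over the origin of an affine cone, and they disappear when we pass to the projective quotient.

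The sections are arranged in the following way.

Section \ref{sec:prelim} recalls Rietsch's family and reduces the problem to finding what we call a nondegenerate compactification.

Section \ref{sec:chains} introduces chains of orbits, proves that they form a smooth variety, and classifies the semistable ones. In Section \ref{sec:Z} we divide by a torus and compute the canonical bundle of the quotient.

Section \ref{sec:smooth} locates the critical points at infinity and contains the main theorems.

Section \ref{sec:string} returns to the string degenerations. It ends with a remark on what is left open.

\section{Preliminaries}
\label{sec:prelim}

We work over $\bC$ and put $N=\dim G/P$. Let $H$ be the Langlands dual group of $G$, which is adjoint. Fix opposite Borel subgroups $B_+=TU$ and $B_-=TU_-$ of $H$. Gothic letters denote Lie algebras. Let $\Phi^+$ be the set of positive roots of $H$ and $\alpha_1,\dots,\alpha_r$ the simple roots. We write $\fh_\alpha$ for the weight spaces of $\fh$, so that $\fh_0$ is the Lie algebra of $T$. Let $\varpi_1,\dots,\varpi_r$ be the cocharacters of $T$ dual to the simple roots, and let $\rho=\sum\varpi_i$.

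The subgroup $P$ determines opposite parabolic subgroups $Q\supset B_+$ and $Q_-\supset B_-$ of $H$, with Levi factor $L$ and unipotent radicals $U_Q$ and $U_{Q_-}$. Put $U_L=U\cap L$. Then $U=U_LU_Q$ and $\dim U_Q=N$. Let $w_L$ and $w_0$ be the longest elements of the Weyl groups of $L$ and $H$. Put $w=w_Lw_0$, and let $\dot w=\dot w_L\dot w_0^{-1}$ be the representative used in \cite{Ri}. Set
\[
U'=\dot wU\dot w^{-1}=U_LU_{Q_-}.
\]
Let $\chi_i:U\to\bC$ be the homomorphism giving the coordinate along $\alpha_i$. Put $\chi=\sum\chi_i$ and $\chi'(u')=\chi(\dot w^{-1}u'\dot w)$. The homomorphisms $\chi$ and $\chi'$ agree on $U_L$ \cite[Lemma 5.1]{Ri}.

Let $\cB=H/B_-$, with base point $o$, and let $o'=\dot wo$. The orbits $Uo\cong U$ and $U'o'\cong U'$ are open in $\cB$.

\begin{definition}[\cite{Ri}]
Let $X=U_Qo\cap U'o'$. For $q$ in the center of $L$, the \emph{superpotential} is
\[
W_q(x)=\chi'(u')-\chi(quq^{-1}),\qquad\text{where } x=uo=u'o',\quad u\in U_Q,\quad u'\in U'.
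\]
\end{definition}

This is usually written as the function $\chi(u_1)+\chi(u_2)$ on the set of elements $u_1q\dot wu_2$ of $B_-$, with $u_1\in U_Q$ and $u_2\in U$. The two forms are related by $u=q^{-1}u_1^{-1}q$ and $u'=\dot wu_2\dot w^{-1}$. Since $Uo\cap U'o'$ is nonempty and stable under $U_L$, the variety $X$ is a nonempty open subset of $U_Qo\cong\bA^N$.

By a \emph{projective orbifold} we mean a smooth proper Deligne-Mumford stack with projective coarse space and trivial generic stabilizers. We call it \emph{Calabi-Yau} if it is connected, its canonical bundle is trivial, and $H^i(\OO)=0$ for $i$ strictly between $0$ and its dimension.

\begin{definition}
\label{def:nondeg}
Let $f_1,\dots,f_p$ be regular functions on $X$. A \emph{nondegenerate compactification} of $(X;f_1,\dots,f_p)$ is a projective orbifold $\cZ$ containing $X$ as a dense open set, whose complement is a reduced simple normal crossing divisor $\cD=\cD_1+\dots+\cD_p$, such that:
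\begin{enumerate}
\item[(N1)] the line bundle $\Omega^N_\cZ(\log\cD)$ is trivial;
\item[(N2)] $f_a\in H^0(\cZ,\OO(\cD_a))$ for each $a$;
\item[(N3)] if $\zeta_a$ is a local equation of $\cD_a$, then at each point the forms $\zeta_a\,df_a$, for those $a$ with $\zeta_a=0$, are linearly independent in the fiber of $\Omega^1_\cZ(\log\cD)$.
\end{enumerate}
The $\cD_a$ may be reducible. For $t\in\bC^p$, let $\cY_t\subset\cZ$ be the common zero locus of the sections $f_a-t_a$ of the bundles $\OO(\cD_a)$.
\end{definition}

\begin{lemma}
\label{lem:fibers}
Let $\cZ$ be a nondegenerate compactification.
\begin{enumerate}
\item For generic $t$, the locus $\cY_t$ is empty or smooth of codimension $p$. Its canonical bundle is trivial and $\cY_t\cap X$ is dense in it.
\item Let $p=1$ and $N\ge2$. For every $t$, the divisor $\cY_t$ is smooth along $\cD$ and transverse to the strata of $\cD$. If $t$ is not a critical value of $f_1$, then $\cY_t$ is a Calabi-Yau orbifold in which $f_1^{-1}(t)$ is dense.
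\item Let $p=1$. After blowing up smooth centers over $\cD$, the function $f_1$ becomes a morphism to $\bP^1$ with finite fibers $\cY_t$. Its fiber at $\infty$ is a reduced anti-canonical divisor with simple normal crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be $X$ or a locally closed stratum of $\cD$, and let $J=\{a:\Sigma\subset\cD_a\}$. For $a\in J$, the local equation $\zeta_a(f_a-t_a)$ has the same restriction to $\Sigma$ as $g_a=\zeta_af_a$. At a zero of $g_a$ we have
\[
\zeta_a\,df_a=dg_a-g_a\,d\zeta_a/\zeta_a=dg_a .
\]
The map $\Omega^1_\cZ\to\Omega^1_\cZ(\log\cD)$ kills the conormal spaces of $\Sigma$. So by (N3), the $g_a$ with $a\in J$ cut out transversally a smooth locus $\Sigma'\subset\Sigma$, which does not depend on $t$. The other $f_a$ are regular on $\Sigma'$. Generic smoothness now shows that, for generic $t$, the $p$ equations of $\cY_t$ are transverse on every $\Sigma$. The canonical bundle is trivial by (N1) and adjunction. This proves (1).

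If $p=1$, genericity was used only for $\Sigma=X$. The coarse space of $\cZ$ is rational and has quotient singularities, so $H^i(\OO_\cZ)=0$ for $i>0$. By Serre duality $H^i(\Omega^N_\cZ)=0$ for $i<N$. The exact sequence $0\to\Omega_\cZ^N\to\OO_\cZ\to\OO_{\cY_t}\to0$ gives $H^0(\OO_{\cY_t})=\bC$ and the vanishing needed for (2).

For (3), near a point of $\cY_0\cap\cD$ we have $f_1=g/(z_1\cdots z_l)$, where $g,z_1,\dots,z_l$ are part of a coordinate system. Blowing up $g=z_1=0$ gives two charts, in which $f_1$ is $g'/(z_2\cdots z_l)$ and $1/(z_1'z_2\cdots z_l)$. The strict transform of $\cD$ is again anti-canonical with simple normal crossings. Each $\cY_t$ is isomorphic to its strict transform, since the center is a Cartier divisor on it. Doing this for each component of $\cD$ in turn removes the base locus of the pencil.
\end{proof}

\begin{lemma}
\label{lem:merge}
A nondegenerate compactification of $(X;f_1,\dots,f_p)$ can be turned into one of $(X;f_1+f_2,f_3,\dots,f_p)$ by blowing up smooth centers.
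\end{lemma}

\begin{proof}
Blow up the intersection of a component of $\cD_1$ with a component of $\cD_2$. Repeat this with the strict transforms until the strict transforms $\cD_1'$ and $\cD_2'$ are disjoint. Each step lowers the number of intersecting pairs of components, so the process ends. The centers are unions of codimension two strata, so the logarithmic cotangent bundle pulls back to the logarithmic cotangent bundle. In particular (N1) is preserved.

If $\cE$ is the reduced exceptional divisor, then $\cD_1$ and $\cD_2$ pull back to $\cD_1'+\cE$ and $\cD_2'+\cE$. Every other $\cD_a$ pulls back to its strict transform. Assign the divisor $\cD_1'+\cD_2'+\cE$ to $f_1+f_2$, so that (N2) holds. With local equations $\zeta_1=\zeta_1'\epsilon$ and $\zeta_2=\zeta_2'\epsilon$ we have
\[
\zeta_1'\zeta_2'\epsilon\;d(f_1+f_2)=\zeta_2'\,(\zeta_1\,df_1)+\zeta_1'\,(\zeta_2\,df_2).
\]
Consider a point where $\zeta_1'\zeta_2'\epsilon=0$. The coefficients $\zeta_1',\zeta_2'$ do not both vanish. If $\zeta_2'\ne0$ then $\zeta_1=0$, and if $\zeta_1'\neq0$ then $\zeta_2=0$. So the right side is a nontrivial combination of forms which appear in the old condition (N3) at this point. This gives the new condition (N3).
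\end{proof}

\section{Chains of Orbits in $\cB$}
\label{sec:chains}

In this section we degenerate the diagonal of $\cB\times\cB$ along dominant cocharacters. We resolve the degeneration by cutting it into many short steps.

\subsection{Chains of Length One}
Let $\lambda$ be a nonzero dominant cocharacter of $T$, and put $e(\lambda)=\sum_{\alpha\in\Phi^+}\langle\alpha,\lambda\rangle$. The Weyl group translates $C_v=\dot vUo$ cover $\cB$. Each is an affine space on which $\lambda$ acts linearly, with coordinates $\xi_\alpha$ of weights $d_\alpha=\langle v\alpha,\lambda\rangle$, for $\alpha\in\Phi^+$.

\begin{definition}[cf. \cite{Dr}]
Let $\overline\Gamma_\lambda\subset\cB\times\cB\times\bA^1$ be the closure of the set of triples $(x,y,z)$ with $z\ne0$ and $y=\lambda(z)x$. Let $\Gamma_\lambda\subset\overline\Gamma_\lambda$ be the open set where $x$ and $y$ lie in a common cell $C_v$.
\end{definition}

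Inside $C_v\times C_v\times\bA^1$, the variety $\Gamma_\lambda$ is the affine space given by
\begin{equation}
\label{eq:chart}
\xi_\alpha(y)=z^{d_\alpha}\xi_\alpha(x)\quad(d_\alpha\ge0),\qquad
\xi_\alpha(x)=z^{-d_\alpha}\xi_\alpha(y)\quad(d_\alpha<0).
\end{equation}
So $\Gamma_\lambda$ is smooth over $\bA^1$. It contains all points of $\overline\Gamma_\lambda$ with $z\neq0$.

\begin{example}
For $\cB=\bP^1$ and $\lambda=\rho$, the fiber of $\overline\Gamma_\lambda$ over $z=0$ is the union of the lines $y=0$ and $x=\infty$. We get $\Gamma_\lambda$ by deleting their common point.
\end{example}

The action of $H$ makes each tangent space of $\cB$ a quotient of $\fh$. We therefore regard cotangent vectors as elements of $\fh^*$.

\begin{lemma}
\label{lem:step}
Suppose that $(-\eta,\eta')\in T_x^*\cB\oplus T^*_y\cB$ annihilates the tangent space at $(x,y)$ to the fiber of $\Gamma_\lambda$ over $z$. Then for each $\alpha\in\Phi^+\cup\{0\}$,
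\[
\eta=z^{\langle\alpha,\lambda\rangle}\eta'\ \text{ on }\fh_\alpha,\qquad
\eta'=z^{\langle\alpha,\lambda\rangle}\eta\ \text{ on }\fh_{-\alpha}.
\]
\end{lemma}

\begin{proof}
Consider the vector fields $(\xi,z^{\langle\alpha,\lambda\rangle}\xi,0)$ for $\xi\in\fh_\alpha$, and $(z^{\langle\alpha,\lambda\rangle}\xi,\xi,0)$ for $\xi\in\fh_{-\alpha}$. They are regular on $\cB\times\cB\times\bA^1$ because $\lambda$ is dominant. They are tangent to $\Gamma_\lambda$ where $z\neq0$, and hence everywhere.
\end{proof}

\subsection{Smoothness of the Space of Chains}
Let $\mu_1,\dots,\mu_m$ be nonzero dominant cocharacters.

\begin{definition}
A \emph{chain} is a point $(x_0,\dots,x_m;z_1,\dots,z_m)$ of $\cB^{m+1}\times\bA^m$ such that $(x_{k-1},x_k,z_k)\in\overline\Gamma_{\mu_k}$ for all $k$. Let $\overline V$ be the closed subscheme of chains. Let $V\subset\overline V$ be the open subscheme where each of these triples lies in $\Gamma_{\mu_k}$. We write $z^\alpha=\prod_kz_k^{\langle\alpha,\mu_k\rangle}$.
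\end{definition}

\begin{proposition}
\label{prop:V}
The morphism $V\to\bA^m$ is smooth of relative dimension $\dim\cB$. It has the following properties.
\begin{enumerate}
\item Suppose $\eta_0\in T^*_{x_0}\cB$ and $\eta_m\in T^*_{x_m}\cB$ pull back to the same relative cotangent vector at a point of $V$. Then for each $\alpha\in\Phi^+\cup\{0\}$,
\begin{equation}
\label{eq:eta}
\eta_0=z^\alpha\eta_m\ \text{ on }\fh_\alpha,\qquad \eta_m=z^\alpha\eta_0\ \text{ on }\fh_{-\alpha}.
\end{equation}
\item The product of the fiberwise Jacobians of $x_0:V\to\cB$ and $x_m:V\to\cB$ has the same divisor as $\prod_kz_k^{e(\mu_k)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part is a form of Kleiman's transversality argument. Fix a point of $V$, and let $T_k$ be the tangent space to the fiber of $\Gamma_{\mu_k}$ at $(x_{k-1},x_k)$. Let
\[
\delta:\bigoplus_{k=1}^mT_k\longrightarrow\bigoplus_{k=1}^{m-1}T_{x_k}\cB
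\]
take the difference of the two components at each $x_k$. Smoothness follows if $\delta$ is onto. A covector killing the image of $\delta$ is a sequence $\eta_0,\dots,\eta_m$, with $\eta_0=\eta_m=0$, such that $(-\eta_{k-1},\eta_k)$ annihilates $T_k$ for all $k$. Apply Lemma \ref{lem:step}. Descending from $\eta_m=0$ shows that every $\eta_k$ vanishes on $\fb_+$. Ascending from $\eta_0=0$ shows that every $\eta_k$ vanishes on $\fb_-$. Thus $\delta$ is onto, and its kernel is the relative tangent space of $V$.

In the situation of (1), the functional $\eta_m-\eta_0$ on $\bigoplus T_k$ vanishes on $\ker\delta$, so it factors through $\delta$. This gives $\eta_1,\dots,\eta_{m-1}$ such that each $(-\eta_{k-1},\eta_k)$ annihilates $T_k$. Combining the identities of Lemma \ref{lem:step} gives \eqref{eq:eta}.

It suffices to check (2) outside codimension two, so we may assume that $z_l\ne0$ for all $l$ other than some $k$. This part of $V$ is $\Gamma_{\mu_k}\times\bG_m^{m-1}$. On it, $x_0$ and $x_m$ differ from $x_{k-1}$ and $x_k$ by fiberwise automorphisms of $\cB$. By \eqref{eq:chart}, the product of the Jacobians is a unit times $z_k$ to the power $\sum_\alpha|d_\alpha|$. This sum equals $e(\mu_k)$ in every cell.
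\end{proof}

\subsection{Classification of Semistable Chains}
Embed $\cB$ equivariantly in $\bP(E)$ for a representation $E$ of $H$. Let $E=\bigoplus E_j$ be the decomposition into weight spaces for $\lambda$. For $x\in\cB$ choose a lift $\sum x^{(j)}\in E$. Let $\lo(x)$ and $\hi(x)$ be the least and greatest $j$ with $x^{(j)}\ne0$. These integers are invariant under the centralizer of $\lambda$.

\begin{lemma}
\label{lem:weights}
If $(x,y,0)\in\overline\Gamma_\lambda$, then $\hi(y)\le\lo(x)$. If equality holds, then $(x,y,0)\in\Gamma_\lambda$.
\end{lemma}

\begin{proof}
The equations $y^{(i)}\otimes x^{(j)}=z^{i-j}x^{(i)}\otimes y^{(j)}$, for $i\ge j$, hold where $z\neq 0$ and hence on all of $\overline\Gamma_\lambda$. At $z=0$, those with $i>j$ give the inequality. If $\hi(y)=\lo(x)=j$, the equation with $i=j$ says that $x^{(j)}$ and $y^{(j)}$ are proportional. So $\lim_{t\to0}\lambda(t)x=\lim_{t\to\infty}\lambda(t)y$. A cell $C_v$ containing this limit is open and $\lambda$-stable, so it contains $x$ and $y$.
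\end{proof}

\begin{definition}
Let $j_{\max}$ and $j_{\min}$ be the extreme weights of $\lambda$ on $E$. The \emph{block} of $\lambda$ is the sequence $\mu_1=\dots=\mu_m=\lambda$ of length $m=j_{\max}-j_{\min}+1$. Its \emph{levels} are the half-integers $\ell_k=j_{\max}+\frac12-k$, for $0\le k\le m$.
\end{definition}

The torus $S_0=\bG_m^{m-1}$ acts on the chains for a block. Its $k$-th factor acts by
\[
x_k\mapsto\lambda(t_k)x_k,\qquad z_k\mapsto t_kz_k,\qquad z_{k+1}\mapsto t_k^{-1}z_{k+1}.
\]
It fixes $x_0$, $x_m$ and $\zeta=z_1\cdots z_m$. We give $\OO(1,\dots,1)$ the fractional linearization in which $t_k$ multiplies $x_k^{(j)}$ by $t_k^{\,j-\ell_k}$.

\begin{theorem}
\label{thm:ss}
A chain for the block of $\lambda$ is semistable if and only if, for $0<k<m$,
\begin{equation}
\label{eq:ss}
\lo(x_k)>\ell_k\ \Rightarrow\ z_{k+1}\cdots z_m\ne0,\qquad
\hi(x_k)<\ell_k\ \Rightarrow\ z_1\cdots z_k\ne0.
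\end{equation}
The semistable locus $V^{ss}$ of $\overline V$ is contained in $V$. The stabilizers of $S_0$ on $V^{ss}$ are finite, and they are trivial if $\lambda$ is minuscule. The morphism
\[
(x_0,x_m,\zeta):V^{ss}/S_0\longrightarrow\cB\times\cB\times\bA^1
\]
is projective.
\end{theorem}

\begin{proof}
Put $z'=z_1\cdots z_k$ and $z''=z_{k+1}\cdots z_m$. Only $t_k$ acts on $(x_k,z',z'')$, and it acts on $z'$ and $z''$ with weights $1$ and $-1$. Condition \eqref{eq:ss} gives an invariant monomial in $z'$, $z''$ and the coordinates of $x_k$, of positive degree in the latter, which is nonzero at our chain. Multiply suitable powers of these monomials and of nonzero coordinates of $x_0$ and $x_m$. The result is an invariant section showing that the chain is semistable.

Conversely, suppose that $\lo(x_k)>\ell_k$ and that $z_l=0$ for some $l>k$. Take $l$ minimal. Then $x_k,\dots,x_{l-1}$ lie in one $\lambda$-orbit, so $\lo(x_i)>\ell_i$ for $k\le i<l$. Consider the one-parameter subgroup with $t_k=\dots=t_{l-1}=t$ and all other $t_i=1$. It multiplies $z_k$ by $t$ and leaves the values of the other $z_i$ unchanged. It acts on the lift of $(x_0,\dots,x_m)$ to $E^{\otimes(m+1)}$ with positive weights only. So the chain is unstable. The second condition is handled in the same way.

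Suppose that \eqref{eq:ss} holds and $z_k=0$. By Lemma \ref{lem:weights},
\[
\ell_k<\hi(x_k)\le\lo(x_{k-1})<\ell_{k-1}=\ell_k+1.
\]
Here the first inequality is automatic for $k=m$, and the last is automatic for $k=1$. The two integers in the middle must be equal, so the same lemma puts $(x_{k-1},x_k,0)$ in $\Gamma_\lambda$. Hence $V^{ss}\subset V$.

Now let $(t_1,\dots,t_{m-1})$ fix a semistable chain. If $z'$ or $z''$ is nonzero, then $t_k=1$. Otherwise $\lo(x_k)<\ell_k<\hi(x_k)$, so $x_k$ is not fixed by $\lambda$ and there are finitely many choices for $t_k$. If $\lambda$ is minuscule, all $d_\alpha$ lie in $\{0,\pm1\}$, and the only choice is $t_k=1$.

The GIT quotient of $\overline V$ is therefore the geometric quotient $V^{ss}/S_0$. It is projective over $\bA^m/\!\!/S_0=\bA^1$, and so also over $\cB\times\cB\times\bA^1$.
\end{proof}

\section{Construction of the Compactification $\cZ$}
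\label{sec:Z}

\subsection{The Torus Quotient}
Fix pairs of cocharacters $(\nu_a,\nu_a')$ of $T$, for $1\le a\le p$, such that each $\lambda_a=\nu_a-\nu_a'$ is nonzero, dominant and central in $L$. Let $\mu_1,\dots,\mu_m$ be the concatenation of the blocks of $\lambda_1,\dots,\lambda_p$. Let $\zeta_a$ be the product of the $z_k$ in the $a$-th block.

Put $S=\bG_m^m$ and $\bT=\bG_m^p$. Define $\sigma:S\to\bT$ by letting $\sigma_a(s)$ be the product of the $s_k$ in the $a$-th block. The torus $S$ acts on chains by
\[
z_k\mapsto s_kz_k,\qquad x_k\mapsto\tau_k(s)x_k,\qquad
\tau_k(s)=\prod_a\nu_a'(\sigma_a)\prod_{l\le k}\mu_l(s_l).
\]
Note that $\tau_0=\prod\nu_a'(\sigma_a)$ and $\tau_m=\prod\nu_a(\sigma_a)$.

The kernel $S_0$ of $\sigma$ is the product of the tori attached to the blocks, and $\overline V$ is closed in the product of the spaces of chains for the blocks. So Theorem \ref{thm:ss} applies block by block. We get an open set $V^{ss}\subset V$ such that $V^{ss}/S_0$ is projective over $\cB\times\cB\times\bA^p$. By \eqref{eq:ss}, it is stable under $S$ and under the diagonal action of $U_L$. Define
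\[
\widetilde M=\{x_0\in U'o',\ x_m\in Uo\}\subset V^{ss},\qquad
M=\{x_m\in U_Qo\}\subset\widetilde M .
\]
On $\widetilde M$ we write $x_m=uo$ and $x_0=u'o'$. The action map $U_L\times M\to\widetilde M$ is an isomorphism. Hence $M$ is smooth over $\bA^m$ of relative dimension $N$. Its fiber over $(1,\dots,1)$ is $X$. Let
\[
\pi=(u,u',\zeta):M\longrightarrow A=U_Q\times U'\times\bA^p .
\]
By base change, $M/S_0\to A$ is projective. The torus $\bT$ acts on $A$ by conjugation with $\tau_m$ and $\tau_0$ on the first two factors, and by scaling on the third. We use the exponential map to view $A$ as a vector space. Then $\bT$ acts diagonally in the root coordinates and the $\zeta_a$.

\begin{definition}
Assume that the weights of $A$ lie in an open half-space. A character $\theta$ of $\bT$ is \emph{admissible} if it is a positive combination of the weights of $\zeta_1,\dots,\zeta_p$ and lies in no proper subspace spanned by weights of $A$. Let $A^\theta$ be the set of points for which $\theta$ is a non-negative rational combination of the weights of the nonzero coordinates. Put
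\[
\cZ=[\pi^{-1}(A^\theta)/S],\qquad\cD_a=\{\zeta_a=0\},\qquad\cD=\cD_1+\dots+\cD_p .
\]
\end{definition}

\begin{proposition}
\label{prop:Z}
For admissible $\theta$, the stack $\cZ$ is a projective orbifold with abelian stabilizers. The divisor $\cD$ is reduced with simple normal crossings, and its complement is $X$. If all $\lambda_a$ are minuscule and $\bT$ acts freely on $A^\theta$, then $\cZ$ is a smooth projective variety.
\end{proposition}

\begin{proof}
The set $A^\theta$ is the semistable locus for $\theta$. At each of its points the weights of the nonzero coordinates span, so the stabilizers are finite. There are no nonconstant invariant functions on $A$. Hence $[A^\theta/\bT]$ is a proper Deligne-Mumford stack with projective coarse space.

The base change of $\cZ\to[A^\theta/\bT]$ to $A^\theta$ is $[\pi^{-1}(A^\theta)/S_0]\to A^\theta$. By Theorem \ref{thm:ss} this is proper with finite stabilizers, and is projective on coarse spaces. So $\cZ$ is a proper Deligne-Mumford stack. The fractional linearization extends from $S_0$ to $S$. A power of it descends to the coarse space of $\cZ$ and is relatively ample over $A^\theta/\bT$, so this coarse space is projective. Under the last hypothesis of the proposition, both $S_0$ and $\bT$ act freely, and then so does $S$.

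The remaining claims hold because $\pi^{-1}(A^\theta)$ is smooth over $\bA^m$ and contains the whole fiber $X$, while $S$ acts simply transitively on $\{z_1\cdots z_m\neq0\}\subset\bA^m$.
\end{proof}

\subsection{Triviality of $K_\cZ+\cD$}
The forms $dz_k/z_k$ are dual to the vector fields of $S$. So on $\pi^{-1}(A^\theta)$, the logarithmic cotangent bundle is the direct sum of their span and the pullback of $\Omega^1_\cZ(\log\cD)$. This gives an $S$-equivariant isomorphism
\begin{equation}
\label{eq:log}
\text{pullback of }\Omega^1_\cZ(\log\cD)\ \cong\ \Omega^1_{M/\bA^m}.
\end{equation}
If $F$ is a function on $M$ with the same $S$-weight as $\zeta_a$, then $f=F/\zeta_a$ is a section of $\OO(\cD_a)$. Under \eqref{eq:log}, the form $\zeta_a\,df=dF-F\,d\zeta_a/\zeta_a$ corresponds to the relative differential of $F$.

\begin{proposition}
\label{prop:volume}
The pair $(\cZ,\cD)$ satisfies {\rm(N1)}.
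\end{proposition}

\begin{proof}
By \eqref{eq:log}, we need an $S$-invariant generator of $\Omega^N_{M/\bA^m}$. Let $\omega$ and $\omega'$ be the invariant volume forms on $Uo$ and $U'o'$. Let $\partial$ be the sum of the Schubert divisors in the complement of $Uo$. These divisors are a basis of the Picard group and $K_\cB\sim-2\partial$. So the divisors of $\omega$ and $\omega'$ are $-2\partial$ and $-2\dot w\partial$. Since $\partial\sim\dot w\partial$, there is a rational top form $\beta$ on $\cB$ with $\beta^{\otimes2}=\omega\otimes\omega'$.

Where all $z_k$ are nonzero we have $x_m=\prod\mu_k(z_k)\cdot x_0$. The $T$-weight of $\omega$ is the sum of the positive roots. Therefore, as relative forms on $\widetilde M$,
\[
x_m^*\omega\otimes x_0^*\omega'=\prod_kz_k^{e(\mu_k)}\cdot(x_0^*\beta)^{\otimes2}.
\]
By Proposition \ref{prop:V}(2), the left side has the same divisor as $\prod z_k^{e(\mu_k)}$. So $x_0^*\beta$ has neither zeros nor poles on $\widetilde M=U_L\times M$. Contract it with the vector fields given by a basis of root vectors of $\fu_L$, and restrict to $M$. The result $\Omega$ generates $\Omega^N_{M/\bA^m}$.

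Let $\gamma$ be the sum of the roots of $U_L$. The roots of $U_Q$ and $U_{Q_-}$ cancel in the weight of $\omega\otimes\omega'$, so $\beta$ has weight $\gamma$. Thus $s\in S$ multiplies $x_0^*\beta$ by $\gamma(\tau_0(s))$. The $\mu_k$ are central in $L$, so $s$ acts on the factor $U_L$ by conjugation with $\tau_0(s)$. This multiplies the volume form of $U_L$ by the same scalar. Hence $\Omega$ is invariant.
\end{proof}

\section{Smoothness of the Mirror Families}
\label{sec:smooth}

\subsection{Critical Points on the Space of Chains}
It remains to verify (N3). The calculation is a boundary version of Rietsch's description of the critical points of $W_q$ \cite{Ri}.

Identify $\fh^*$ with $\fh$ by the Killing form. Then $T_o^*\cB=\fu_-$ and $T^*_{o'}\cB=\Ad(\dot w)\fu_-$. Let $\psi:U\to\bC$ and $\psi':U'\to\bC$ be homomorphisms which agree on $U_L$. Let $\phi\in\fu_-$ and $\phi'\in\Ad(\dot w)\fu_-$ represent their differentials. Note that $\phi\in\bigoplus_i\fh_{-\alpha_i}$.

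\begin{lemma}
\label{lem:critical}
If the relative differential of $F=\psi'(u')-\psi(u)$ vanishes at a point of $M$, then \eqref{eq:eta} holds there for
\[
\eta_0=\Ad(u')\phi',\qquad\eta_m=\Ad(u)\phi .
\]
\end{lemma}

\begin{proof}
The same formula defines $F$ on $\widetilde M=U_L\times M$, where it is $U_L$-invariant. So its relative differential on the open set $\widetilde M\subset V$ vanishes at the given point. The form $d\psi$ on $Uo$ is $U$-invariant, so its value at $uo$ is $\eta_m$. Likewise the value of $d\psi'$ at $u'o'$ is $\eta_0$. Now apply Proposition \ref{prop:V}(1).
\end{proof}

We will use two standard facts from \cite{Ko}. First, in a reductive Lie algebra, a sum of nonzero root vectors for all the negative simple roots is a regular nilpotent element. It is the lowering element of an $\mathfrak{sl}_2$-triple whose semisimple element is the sum of the positive coroots. Second, a regular nilpotent element lies in exactly one Borel subalgebra. Hence it lies in exactly one parabolic subalgebra of each conjugacy class.

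\subsection{The Case of Arbitrary $G/P$}

\begin{theorem}
\label{thm:main}
For every flag variety $G/P$ there is a projective orbifold $\cZ$ with abelian stabilizers which is a nondegenerate compactification of $(X;W_q)$ for all $q$.
\end{theorem}

\begin{proof}
Take $p=1$ and $(\nu,\nu')=(\rho,w\rho)$. Then $\lambda=\rho+w_L\rho$. If $\alpha_i$ is a root of $L$, then $w_L\alpha_i$ is the negative of a simple root, and $\langle\alpha_i,\lambda\rangle=0$. Otherwise $w_L\alpha_i$ is positive and $\langle\alpha_i,\lambda\rangle>0$. So $\lambda$ is dominant and its centralizer is exactly $L$.

The weights of $\bT=\bG_m$ on $U_Q$ and $U'$ are heights of positive roots. Hence $\theta=1$ is admissible, and $A^\theta$ is the complement of the point $(u,u',\zeta)=(1,1,0)$. Let $\cZ$ be the orbifold of Proposition \ref{prop:Z}. It satisfies (N1) by Proposition \ref{prop:volume}.

Let $\psi(u)=\chi(quq^{-1})$ and $\psi'=\chi'$. These agree on $U_L$ because $q$ is central in $L$. The function $F=\psi'(u')-\psi(u)$ has the same weight as $\zeta$, and $F/\zeta$ restricts to $W_q$ on $X$. This gives (N2).

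To prove (N3), consider a point of $M$ with $\zeta=0$ at which the relative differential of $F$ vanishes. We must show that $u=u'=1$, since then the point does not lie over $A^\theta$.

Here $z^\alpha=0$ if $\alpha$ is a root of $U_Q$, and $z^\alpha=1$ if $\alpha$ is zero or a root of $U_L$. So Lemma \ref{lem:critical} says that $\eta_0$ is orthogonal to $\fu_Q$, that $\eta_m$ is orthogonal to $\fu_{Q_-}$, and that they agree as functionals on $\fl$. In other words,
\[
\Ad(u')\phi'\in\fq,\qquad\Ad(u)\phi\in\fq_-,
\]
and these two elements have the same component in $\fl$.

Both $\phi$ and $\phi'$ are regular nilpotent. The element $\phi$ lies in $\fq_-$ and in $\Ad(u)^{-1}\fq_-$, so these parabolic subalgebras coincide. Thus $u\in Q_-\cap U_Q=\{1\}$. Similarly $\phi'\in\Ad(\dot w)\fu_-\subset\fq$, and we get $u'\in Q\cap U'=U_L$.

Since $\psi=\psi'$ on $U_L$, the elements $\phi$ and $\phi'$ have the same component $\phi_L$ in $\fl$. It is regular nilpotent in $\fl$ and lies in $\fb_-\cap\fl$. Comparing the components of $\eta_0$ and $\eta_m$ in $\fl$ now gives $\Ad(u')\phi_L=\phi_L$. So $u'$ normalizes $\fb_-\cap\fl$, and $u'\in B_-\cap U_L=\{1\}$.
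\end{proof}

\begin{corollary}
\label{cor:CY}
Let $N\ge2$. For all $q$ and $t$, the closure $\cY_{q,t}$ of $W_q^{-1}(t)$ in $\cZ$ is smooth at infinity. If $W_q^{-1}(t)$ is smooth, then $\cY_{q,t}$ is a projective Calabi-Yau orbifold with abelian stabilizers. These orbifolds form a smooth proper family over the set of such $(q,t)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:fibers}(2). The $\cY_{q,t}$ are members of a linear system on $\cZ$, which does not depend on $q$. They therefore form a flat proper family.
\end{proof}

\begin{corollary}
\label{cor:LG}
For every $q$, the superpotential extends to a morphism $\widetilde\cZ\to\bP^1$ from a projective orbifold. The fiber over $\infty$ is a reduced anti-canonical divisor with simple normal crossings. Every critical point outside this fiber lies in $X$.
\end{corollary}

\begin{proof}
This follows from Lemma \ref{lem:fibers}(3) and the smoothness of the $\cY_{q,t}$ at infinity.
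\end{proof}

\begin{remark}
By Chow's mirror theorem and first Chern class theorem \cite{Ch1,Ch2}, the Jacobian ring of $W_q$ is the quantum cohomology ring of $G/P$ at $q$, and $W_q$ corresponds to $c_1(G/P)$. So $\cY_{q,t}$ is singular exactly when $t$ is an eigenvalue of quantum multiplication by $c_1(G/P)$.
\end{remark}

\subsection{The Case of $G/B$}
Now let $P=B$ be a Borel subgroup, so that $L=T$, $U_Q=U$ and $U'=U_-$. Write $\chi'=\sum\chi_i'$, where $\chi_i'$ is a coordinate along $-\alpha_i$. The superpotential has the $2r$ \emph{summands} $-\alpha_i(q)\chi_i(u)$ and $\chi_i'(u')$. As in \cite{BCKS}, mirrors of complete intersections are formed by dividing the summands into groups and fixing the sum of each group.

\begin{theorem}
\label{thm:full}
Partition the summands of the superpotential of $G/B$ into groups, with sums $f_1,\dots,f_p$. Then $(X;f_1,\dots,f_p)$ has a nondegenerate compactification. For $G=SL_{n+1}$ it can be chosen to be a smooth projective variety.
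\end{theorem}

\begin{proof}
By Lemma \ref{lem:merge} we may assume that each group is a single summand. Take the $2r$ pairs $(\varpi_i,0)$ and $(0,-\varpi_i)$, and call the corresponding coordinates $\zeta_i$ and $\zeta_i'$. Then
\[
A=(U\times\bA^r)\times(U_-\times\bA^r),\qquad\bT=T\times T .
\]
The first copy of $T$ acts on $U$ by conjugation, and the second acts on $U_-$ by inverse conjugation. On each factor of $A$ the weights are the positive roots, together with the weights $\alpha_i$ of the $\zeta_i$ or $\zeta_i'$.

Choose a strictly dominant $\theta_0$ in the root lattice which lies in no proper subspace spanned by roots. It is a positive combination of the simple roots, so $\theta=(\theta_0,\theta_0)$ is admissible. The resulting $\cZ$ satisfies (N1). It satisfies (N2) because $\chi_i(u)$ and $\chi_i'(u')$ have the same weights as $\zeta_i$ and $\zeta_i'$.

Suppose that (N3) fails at a point lying over $A^\theta$. Then the relative differential of $\psi'(u')-\psi(u)$ vanishes there for some
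\[
\psi=\sum_{i\in K}c_i\chi_i,\qquad\psi'=\sum_{i\in K'}c_i'\chi_i' .
\]
Here the coefficients are nonzero, $K$ and $K'$ are not both empty, $\zeta_i=0$ for $i\in K$, and $\zeta_i'=0$ for $i\in K'$. We treat the case $K\ne\emptyset$. The other case follows by exchanging the roles of $U$ and $U_-$.

The restriction of the functional $\eta_0$ to $\fu_-$ is the differential of $\psi'$. So it is nonzero on $\fh_{-\alpha}$, for $\alpha\in\Phi^+$, only if $\alpha=\alpha_i$ with $i\in K'$. For these roots $z^{\alpha_i}=\zeta_i\zeta_i'=0$. By Lemma \ref{lem:critical}, $\eta_m$ is orthogonal to $\fu_-$, which means that $\eta_m\in\fb_-$. As $\eta_m$ is nilpotent, it lies in $\fu_-$. On the other hand $\eta_m-\phi=\Ad(u)\phi-\phi$ lies in $\fb_+$. Therefore $\Ad(u)\phi=\phi$, and $\log u$ commutes with $\phi$.

Let $h$ be the sum of the positive coroots of the root subsystem generated by $K$. Then $\phi$ is the lowering element of an $\mathfrak{sl}_2$-triple with semisimple element $h$. So the centralizer of $\phi$ has only non-positive $h$-weights, and $\langle\alpha,h\rangle\le0$ for each root $\alpha$ occurring in $\log u$. If $\zeta_i\neq0$ then $i\notin K$, and again $\langle\alpha_i,h\rangle\le0$. By the definition of $A^\theta$, the weight $\theta_0$ is a non-negative combination of these roots. This contradicts $\langle\theta_0,h\rangle>0$, and (N3) follows.

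In type $A$ every $\varpi_i$ is minuscule. Moreover, a set of roots $\varepsilon_i-\varepsilon_j$ which spans rationally is the edge set of a connected graph on $n+1$ vertices, so it generates the root lattice. Since $H$ is adjoint, this shows that $\bT$ acts freely on $A^\theta$. By Proposition \ref{prop:Z}, $\cZ$ is a smooth projective variety, and so are its blow-ups in Lemma \ref{lem:merge}.
\end{proof}

\begin{corollary}
\label{cor:manifold}
Let $G/P=SL_{n+1}/B$ with $n\ge2$.
\begin{enumerate}
\item Every smooth fiber of $W_q$ is a dense open subset of a projective Calabi-Yau manifold.
\item In Corollary \ref{cor:LG}, one can take $\widetilde\cZ$ to be a smooth projective variety.
\item For any partition of the summands and generic $t$, the complete intersection $\{f_1=t_1,\dots,f_p=t_p\}$, if nonempty, is a dense open subset of a smooth projective scheme with trivial canonical bundle.
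\end{enumerate}
Statement (3) holds for $G/B$ in every type, with orbifolds in place of smooth schemes.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:full} with Lemma \ref{lem:fibers}.
\end{proof}

\section{Comparing with the Families from String Degenerations}
\label{sec:string}

Let $G=SL_{n+1}$. To each reduced word $\mathbf i$ for the longest element of the Weyl group, Rusinko attaches a family $F_{\mathbf i}$ of hypersurfaces in an $N$-dimensional torus. We need two known results.
\begin{enumerate}
\item Any two of the families $F_{\mathbf i}$ are birational over an isomorphism of their parameter spaces. For the word $s_1s_2s_1\cdots s_n\cdots s_1$ one recovers the family of \cite{BCKS}. See \cite[Sections 4 and 5]{Ru}.
\item For each $q$, Givental's torus embeds as an open subset of $X$, and $W_q$ restricts to Givental's Laurent polynomial \cite[Section 9]{Ri}.
\end{enumerate}

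\begin{theorem}
\label{thm:string}
For every $n\ge2$ and every reduced word $\mathbf i$, the generic member of $F_{\mathbf i}$ is birational to a smooth projective Calabi-Yau variety of dimension $\frac{n(n+1)}2-1$.
\end{theorem}

\begin{proof}
By (1) it is enough to treat the family of \cite{BCKS}. Its members are the hypersurfaces
\[
\sum_e a_e\,y_{h(e)}/y_{t(e)}=1 .
\]
The sum is over the arrows $e$ of Givental's graph, with heads $h(e)$ and tails $t(e)$, and $y=1$ at the $n+1$ marked vertices. The boxes generate the cycles of this graph. So the box equations say that $a_e=b_{h(e)}/b_{t(e)}$ for some nonzero constants $b$. After rescaling the $y$ by the $b$, the left side becomes Givental's Laurent polynomial, with $q$ given by the ratios of the $b$ at consecutive marked vertices. By (2), the generic member of the family is a nonempty open subset of $W_q^{-1}(1)$ for generic $q$.

With $\lambda=\rho-w\rho$ we have $W_{q\lambda(t)}\bigl((w\rho)(t)\,x\bigr)=t\,W_q(x)$. Each $W_q$ has finitely many critical values, so $1$ is a regular value for generic $q$. By Corollary \ref{cor:manifold}(1), the fiber $W_q^{-1}(1)$ is then open in a connected projective Calabi-Yau manifold.
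\end{proof}

Thus the smooth models whose Hodge numbers are compared in \cite{Ru} exist for all $n$.

\begin{remark}
We obtain manifolds only for $SL_{n+1}/B$. For other flag varieties, stabilizers can arise from non-minuscule cocharacters in Theorem \ref{thm:ss} and from the action of $\bT$ on $A^\theta$. We do not know whether they can always be removed by passing to another birational model. We also do not claim that our models admit morphisms to the toric compactifications in \cite{BCKS}, and we have not computed their Hodge numbers here.
\end{remark}

\begin{thebibliography}{BCKS}

\bibitem[AB]{AB} V. Alexeev and M. Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. \textbf{10} (2004), 453--478.

\bibitem[Ba]{Ba} V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

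\bibitem[BCKS]{BCKS} V. Batyrev, I. Ciocan-Fontanine, B. Kim and D. van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem[Br]{Br} M. Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem[Ch1]{Ch1} C. H. Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[Ch2]{Ch2} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[CDK]{CDK} T. Coates, C. Doran and E. Kalashnikov, \emph{Unwinding toric degenerations and mirror symmetry for Grassmannians}, arXiv:2110.07273.

\bibitem[Dr]{Dr} V. Drinfeld, \emph{On algebraic spaces with an action of $\bG_m$}, arXiv:1308.2604.

\bibitem[Gi]{Gi} A. Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2, \textbf{180} (1997), 103--115.

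\bibitem[KKP]{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Bogomolov-Tian-Todorov theorems for Landau-Ginzburg models}, J. Differential Geom. \textbf{105} (2017), 55--117.

\bibitem[Kn]{Kn} A. Knutson, \emph{Stable map quotients (and orbifold log resolutions) of Richardson varieties}, arXiv:2505.09905.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Pr1]{Pr1} V. Przyjalkowski, \emph{Calabi-Yau compactifications of toric Landau-Ginzburg models for smooth Fano threefolds}, arXiv:1609.09740.

\bibitem[Pr2]{Pr2} V. Przyjalkowski, \emph{On Calabi-Yau compactifications of toric Landau-Ginzburg models for Fano complete intersections}, arXiv:1701.08532.

\bibitem[PS]{PS} V. Przyjalkowski and C. Shramov, \emph{Laurent phenomenon for Landau-Ginzburg models of complete intersections in Grassmannians of planes}, arXiv:1409.3729.

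\bibitem[Ri]{Ri} K. Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008), 2401--2442.

\bibitem[Ru]{Ru} J. Rusinko, \emph{Equivalence of mirror families constructed from toric degenerations of flag varieties}, arXiv preprint, 2006.

\end{thebibliography}
\end{document}
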